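\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Kep}{\mathrm{Kep}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\secu}{\mathrm{sec}}

\title{A short proof of secular instability\\ in the spatial three-body problem}
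\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract. } Let a distant body orbit a binary on an inclined
ellipse, the three masses being fixed. F\'ejoz and Guardia have shown that
the secular dynamics of this system contains a horseshoe. We give a short
proof. Along the quadrupolar separatrix, the direction of the inner
pericenter turns uniformly on a fixed cone, so the Melnikov integral
reduces to the Fourier transform of a hyperbolic secant. If the inner
masses differ, no value of the parameters has to be excluded. If they are
equal, the octupolar term, on which the earlier proofs rest, vanishes. The
same calculation at a higher order then gives the theorem, with at most one
inclination excluded.

\section{Introduction}

Since the work of Lidov and Kozai~\cite{Lidov,Kozai}, it is known that a
circular binary is unstable under the attraction of a distant and
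sufficiently inclined companion. In the quadrupolar approximation, which is
integrable, the binary becomes eccentric and returns to circular motion
along a separatrix. F\'ejoz and Guardia~\cite{FG} proved that this
separatrix splits in the secular system of any order, for almost all values
of the parameters, and thereby creates a horseshoe.

They parameterize the separatrix by Delaunay variables, and compute the
Melnikov potential from the residues of two functions, each with three
poles in a strip. An asymptotic analysis of the result shows that it is not
identically zero. Clarke, F\'ejoz and Guardia~\cite{CFG} revisited and
corrected this computation, with the same parameterization, in their work
on Arnold diffusion in the four-body problem. In the restricted problem,
the integral has also been evaluated numerically~\cite{Martinusi}.

The purpose of this paper is to show that most of the computation
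disappears if the inner ellipse is located by its pericenter instead of its
node. The spherical angles of the eccentricity vector were used by Katz,
Dong and Malhotra~\cite{KDM} to study nearly polar orbits, and their uniform
motion on the separatrix can be read from equations (7) and (10) of that
paper. That the eccentricity is a hyperbolic secant is also known; see
Lubow~\cite{Lubow}. Our observation is that, in these variables, integration
by parts reduces the whole octupolar perturbation to a constant multiple of
the eccentricity.

The theorem of~\cite{FG} is announced for all masses, but its proof needs
the inner masses to differ, as is explicitly assumed in~\cite{CFG}. We
recover the full statement in Section~\ref{sec:equal}, which can be skipped
by a reader interested only in the case proved before. Besides classical
coordinates and averaging, we use only the theorems of Melnikov and
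Smale--Birkhoff, which are recalled in Section~\ref{sec:splitting}.

\section{The secular Hamiltonian of a hierarchical triple}
\label{sec:secular}

Fix masses $m_0,m_1,m_2>0$, and set $M_j=m_0+\dots+m_j$,
$\mu_j=m_jM_{j-1}/M_j$ and $\sigma_j=m_j/M_1$. Let $q_1,q_2$ be the Jacobi
position vectors, $r_1\ll r_2$ their lengths and $\zeta$ their angle. The
Hamiltonian is the sum of
\begin{equation}\label{eq:F}
F_\Kep=-\sum_{j=1,2}\frac{\mu_j^3M_j^2}{2L_j^2}
\quad\text{and}\quad
F_\per=-\mu_1m_2\sum_{n\ge2}s_nF_n,\qquad
F_n=\frac{r_1^n}{r_2^{n+1}}P_n(\cos\zeta).
\end{equation}
Here $P_n$ is the $n$-th Legendre polynomial, $L_j=\mu_j\sqrt{M_ja_j}$, and
$a_j$, $e_j$ denote the semi major axes and the eccentricities. The
coefficients are $s_n=\sigma_0^{n-1}+(-1)^n\sigma_1^{n-1}$, so that $s_2=1$,
$s_3=\sigma_0-\sigma_1$ and $s_4>0$.

Fix the total angular momentum, of length $C$, and eliminate the node.
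Away from coplanar motions, the Delaunay variables
$(\ell_j,L_j,g_j,G_j)_{j=1,2}$ are symplectic coordinates on the reduced
space. We count both arguments of pericenter $g_j$ from the ascending node
of the inner ellipse on the plane of the outer one. Following~\cite{FG},
let
\[
\ga=-g_2,\qquad \Ga=C-G_2,\qquad \eps=1/L_2,\qquad \delta=C/L_2 .
\]
We study the limit $\eps\to0$, with $L_1$ and $\delta\in\,]0,1[$ fixed.
Thus $e_2$ tends to $\sqrt{1-\delta^2}\in\,]0,1[$. The mutual inclination
$I$ is given by the law of cosines:
\begin{equation}\label{eq:cosI}
G_1\cos I=\frac{C^2-G_1^2-G_2^2}{2G_2}=\Ga+\frac{\Ga^2-G_1^2}{2(C-\Ga)} .
\end{equation}
We work near a compact part of the domain $\{0<\Ga<G_1\le L_1\}$. Close to
circular inner ellipses ($G_1=L_1$), regularity is understood in the
Poincar\'e variables $\ell_1+g_1$ and
\[
\xi+i\eta=\sqrt{2(L_1-G_1)}\,e^{-ig_1}.
\]
The symbol $O(\eps^n)$ stands for $\eps^n$ times an analytic function of
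$\eps$ (near $0$), of $\delta$ and of the coordinates other than $L_2$. At
fixed $C$ we have $\pa_{L_2}=-\eps(\eps\pa_\eps+\delta\pa_\delta)$, so
orders add under Poisson brackets. Note that $F_n=O(\eps^{2n+2})$.

Let us recall how the secular systems are defined. Denote by $\av{\cdot}$
the average over $(\ell_1,\ell_2)$, and by $\nu_1\asymp1$,
$\nu_2\asymp\eps^3$ the Keplerian frequencies. To average a term
$R=O(\eps^n)$, $n\ge6$, one solves
\begin{equation}\label{eq:homological}
(\nu_1\pa_{\ell_1}+\nu_2\pa_{\ell_2})\chi=R-\av R,\qquad\av\chi=0,
\end{equation}
up to an error of arbitrarily high order. The $\ell_1$-average of the right
hand side is integrated in $\ell_2$, and contributes $O(\eps^{n-3})$ to
$\chi$. On the rest, one inverts $\nu_1\pa_{\ell_1}$ and treats
$\nu_2\pa_{\ell_2}$ as a perturbation, which contributes $O(\eps^n)$. The
time-one map of $\chi$ replaces $R$ with $\av R+O(\eps^{n+3})$. Starting
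from $R=F_\per$, after $k\ge1$ steps the Hamiltonian becomes
$F_\Kep+F_\secu+O(\eps^{3k+6})$, where
\begin{equation}\label{eq:Fsec}
F_\secu=\av{F_\per}+O(\eps^9)
\end{equation}
does not depend on $\ell_1,\ell_2$. This is the \emph{secular Hamiltonian
of order $k$}. It has two degrees of freedom, $(g_1,G_1)$ and $(\ga,\Ga)$.

The scaling $(q,p)\mapsto(\lambda^2q,p/\lambda)$ multiplies all actions by
$\lambda$ and the Hamiltonian by $\lambda^{-2}$, and it commutes with this
construction. So, once the averaging is done, we may and do take $L_1=1$.

We will find the separatrix of the principal part of $F_\secu$
(Lemma~\ref{lm:separatrix}), show that its Melnikov function has a simple
zero (Proposition~\ref{prop:Melnikov}), and deduce the horseshoe
(Theorem~\ref{thm:horseshoe}).

\subsection{The quadrupole and the octupole in vector form}

Take the $z$-axis along the outer angular momentum and the $x$-axis towards
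the outer pericenter. In this frame, the inner ellipse has inclination $I$,
argument of pericenter $g_1$ and longitude of the node $\ga$. Let $\vu$ be
the unit vector towards its pericenter, $\ve=e_1\vu$ its eccentricity
vector, and $\vj$ its angular momentum divided by $L_1$. Then
$\ve\cdot\vj=0$ and $e_1^2+\|\vj\|^2=1$. The horizontal components
\[
E=e_x+ie_y,\qquad J=j_x+ij_y
\]
depend on $\ga$ through a factor $e^{i\ga}$, and the vertical components do
not depend on $\ga$. The first two averages are
\begin{equation}\label{eq:F23}
\av{F_2}=\frac{a_1^2}{8a_2^3(1-e_2^2)^{3/2}}\,U,\qquad
\av{F_3}=\frac{15\,a_1^3e_2}{64\,a_2^4(1-e_2^2)^{5/2}}\,\Re Y_3,
\end{equation}
where
\[
U=6e_1^2-15e_z^2+3j_z^2-1,\qquad
Y_3=(1-8e_1^2+35e_z^2-5j_z^2)E-10e_zj_zJ .
\]
These formulas are classical (see~\cite{KDM}); a derivation is included in
the appendix.

Normalize the secular Hamiltonian by writing
\[
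F_\secu=-\frac{\mu_1m_2a_1^2}{8a_2^3\delta^3}\,(3H-1).
\]
The flows of $H$ and $F_\secu$ differ by a constant factor in time. When
$\eps=0$, equation~\eqref{eq:cosI} reads $j_z=\Ga$. Hence,
by~\eqref{eq:Fsec} and~\eqref{eq:F23},
\begin{equation}\label{eq:H}
H=A_\eps+\kappa\,\eps^2\Re Y_3+O(\eps^3),
\end{equation}
where the constant $\kappa$ is nonzero if and only if $m_0\ne m_1$, the
function $A_\eps$ does not depend on $\ga$, and $A_0$ equals\footnote{The
preprint version of~\cite{FG} has the opposite sign in front of $\Ga^2$.
The sign given here is the one that follows from its formula for the
quadrupolar Hamiltonian.}
\begin{equation}\label{eq:H0}
H_0=K+\Ga^2,\qquad K=2e_1^2-5e_z^2 .
\end{equation}

\section{The quadrupolar separatrix}
\label{sec:separatrix}

In this section $\eps=0$. Since $e_z=e_1\sin I\sin g_1$,
\[
K=(1-G_1^2)\Big(2-5\Big(1-\frac{\Ga^2}{G_1^2}\Big)\sin^2g_1\Big)
=2\xi^2-(3-5\Ga^2)\eta^2+O_4(\xi,\eta).
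\]
The first expression is nondecreasing in $\Ga>0$, so that
\begin{equation}\label{eq:gammadot}
\dot\ga=\pa_\Ga H_0\ge2\Ga>0,
\end{equation}
with $\dot\ga=2\Ga$ at $\xi=\eta=0$. The second one shows that, for
$0<c<\sqrt{3/5}$, the circle $\{\xi=\eta=0,\ \Ga=c\}$ is a hyperbolic
periodic orbit in the level $\{H_0=c^2\}$. Along it the inner orbit is
circular and $\cos I=c$. Put
\[
\om=\frac{c}{\sqrt6},\qquad b=\sqrt{1-\tfrac53c^2}=\sqrt{1-10\om^2}.
\]

Let $\theta$ and $\phi$ be the latitude and the longitude of $\vu$, and let
$p$ be the component of $\vj$ along $\mathbf m=(\sin\phi,-\cos\phi,0)$. As
$\vj\cdot\vu=0$, the variables $(\theta,p,\phi,\Ga)$ determine the ellipse:
\begin{equation}\label{eq:vectors}
\begin{gathered}
E=e_1\cos\theta\,e^{i\phi},\qquad e_z=e_1\sin\theta,\qquad
J=-(\Ga\tan\theta+ip)\,e^{i\phi},\\
e_1^2=1-p^2-\Ga^2/\cos^2\theta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:separatrix}
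Where $e_1>0$, the variables $(\theta,p,\phi,\Ga)$ are symplectic. For
every $\phi_0\in\TT$, the formulas
\begin{equation}\label{eq:separatrix}
\sin\theta=\sqrt{2/5},\quad p=b\tanh b\tau,\quad\phi=\phi_0+\om\tau,\quad
\Ga=c\qquad(\tau=2\sqrt6\,t)
\end{equation}
define a solution of $H_0$, homoclinic to the above periodic orbit, along
which $e_1=b/\cosh b\tau$.
\end{lemma}

\begin{proof}
Let $\mathbf z$ and $\mathbf n$ be the unit vectors of the vertical axis and
of the node. The two infinitesimal rotations
\[
\mathbf z\,d\ga+\mathbf n\,dI+G_1^{-1}\vj\,dg_1
\quad\text{and}\quad
\mathbf z\,d\phi+\mathbf m\,d\theta
\]
both displace $\vu$ by $d\vu$. Their difference is thus parallel to $\vu$,
hence orthogonal to $\vj$. This means that
$\Ga\,d\ga+G_1\,dg_1=\Ga\,d\phi+p\,d\theta$, which is the first claim.

Now $H_0=e_1^2(2-5\sin^2\theta)+\Ga^2$. For $\sin\theta=\sqrt{2/5}$ and
$\Ga=c$, Hamilton's equations are
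\[
\dot\theta=\dot\Ga=0,\qquad\dot\phi=2c,\qquad
\dot p=2\sqrt6\,e_1^2=2\sqrt6\,(b^2-p^2).
\]
They are solved by~\eqref{eq:separatrix}, and $e_1\to0$ as $t\to\pm\infty$.
\end{proof}

With a prime denoting $d/d\tau$, we have on the separatrix
\begin{gather}
p'=e_1^2,\qquad e_1'=-pe_1,\qquad p^2+e_1^2=b^2,\label{eq:ode}\\
E=\sqrt{\tfrac35}\,e_1e^{i\phi},\qquad e_z=\sqrt{\tfrac25}\,e_1,\qquad
J=-(2\om+ip)e^{i\phi},\qquad j_z=\sqrt6\,\om.\label{eq:onsep}
\end{gather}

\section{Splitting of the separatrix and the horseshoe}
\label{sec:splitting}

We use two classical results; see~\cite[Section~4.5 and
Theorem~5.3.5]{GH}.

\emph{Melnikov's theorem.} Let
$h=h_0(\xi,\eta)+\mu h_1(\xi,\eta,s)+O(\mu^2)$ be an analytic Hamiltonian,
$2\pi$-periodic in the time $s$, and let $Z(s)$ be a solution of $h_0$
homoclinic to a hyperbolic equilibrium. For small $\mu$, the equilibrium
continues to a hyperbolic periodic orbit. The signed distance between its
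invariant manifolds, measured at time $s_0$ on a transversal through
$Z(0)$, is a smooth function of $s_0$, $\mu$ and any further parameters of
these data. Up to a nonzero factor, it equals
\[
\mu\int_\RR\{h_1,h_0\}(Z(s),s+s_0)\,ds+O(\mu^2).
\]
A simple zero of the integral therefore yields a transversal homoclinic
orbit for all small $\mu\ne0$, locally uniformly in the parameters.

\emph{The Smale--Birkhoff theorem.} A surface diffeomorphism which has a
hyperbolic fixed point with a transversal homoclinic point has a horseshoe:
some iterate has a hyperbolic invariant set on which it is conjugate to the
full shift on two symbols.

\medskip
For a function $B$ on the secular space, define the Melnikov function
\[
\MM[B](\phi_0)=\int_\RR\{B,K\}\,dt,
\]
the integral being taken along~\eqref{eq:separatrix}. It converges
exponentially fast, because $dK$ vanishes at $\xi=\eta=0$. Since
$K=H_0-\Ga^2$, along the separatrix we have
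\begin{equation}\label{eq:BK}
\{B,K\}\,dt=dB-2c\,\pa_\ga B\,dt .
\end{equation}
The following criterion is a variant of standard
ones~\cite{HM,Robinson}.

\begin{lemma}\label{lm:criterion}
Consider a Hamiltonian
\begin{equation}\label{eq:form}
A_\eps+\eps^rB_\eps,\qquad r\ge1,\quad A_0=H_0,\quad\pa_\ga A_\eps=0,
\end{equation}
where $A_\eps$ and $B_\eps$ are analytic in all variables, including
$\eps$. If $\MM[B_0]$ has a simple zero, then for small $\eps>0$ the energy
level $c^2$ contains a hyperbolic periodic orbit with a transversal
homoclinic orbit, both close to the unperturbed ones. The bound on $\eps$
is locally uniform in $c$.
\end{lemma}

\begin{proof}
Treat $\mu=\eps^r$ as an independent parameter. By~\eqref{eq:gammadot},
near the closure of the separatrix the equation $A_\eps+\mu B_\eps=c^2$ can
be solved as
\[
-\Ga=h_0(\xi,\eta;\eps)+\mu h_1(\xi,\eta,\ga;\eps)+O(\mu^2).
\]
The right hand side is the Hamiltonian of the motion in this level, with
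$\ga$ as time. For $\eps=0$, $h_0$ has a saddle with the homoclinic loop of
Lemma~\ref{lm:separatrix}. The loop persists for small $\eps$, since its
stable and unstable branches lie in one level curve of $h_0$, which meets a
short transversal only once.

For $\eps=0$ we have $h_1=B_0/\Omega$, where $\Omega=\pa_\Ga H_0=\dot\ga$
does not depend on $\ga$. By~\eqref{eq:BK}, along the separatrix,
\[
\{h_1,h_0\}\,d\ga=dh_1-\pa_\ga B_0\,dt
=\frac1{2c}\{B_0,K\}\,dt+d\Big(\frac{B_0}{\Omega}-\frac{B_0}{2c}\Big).
\]
The last term has integral zero, as $B_0$ is bounded and $\Omega\to2c$ at
both ends. So Melnikov's integral is $\MM[B_0]/2c$, up to a translation of
the phase. Its simple zero persists for small $\eps$, and Melnikov's
theorem applies, with $\eps$ and $c$ as parameters.
\end{proof}

\begin{proposition}\label{prop:Melnikov}
There is a set $\EE\subset\,]0,\sqrt{3/5}[$, depending only on the masses
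and on $\delta$, with the following properties.
\begin{enumerate}
\item It is empty if $m_0\ne m_1$, and it has at most one element if
$m_0=m_1$.
\item For every order $k\ge1$, a symplectic change of coordinates
$\mathrm{id}+O(\eps^3)$ puts $H$ in the form~\eqref{eq:form}, where
$\MM[B_0]$ has a simple zero for every $c\notin\EE$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:Melnikov}. By~\eqref{eq:gammadot},
for small $\eps$ the flow of $H$ near the separatrix is transversal to all
the sections $\{\ga=\ga_0\}$. Call $\PP_{\ga_0}$ the Poincar\'e map of such
a section in the level $\{H=c^2\}$. Apply Lemma~\ref{lm:criterion} in the
coordinates of the proposition, and carry the two orbits back to the
original coordinates. This gives the following.

\begin{corollary}
If $c\notin\EE$ and $L_2$ is large enough, then for all $\ga_0\in\TT$ the
map $\PP_{\ga_0}$ has a hyperbolic fixed point with a transversal
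homoclinic point.
\end{corollary}

The Smale--Birkhoff theorem now yields the main result. We restore $L_1$,
so that $c=\Ga^0/L_1$, where $\Ga^0$ is the value of $\Ga$ on the
unperturbed periodic orbit.

\begin{theorem}\label{thm:horseshoe}
Fix any positive masses and any $\delta\in\,]0,1[$. Let
\[
L_1>0,\qquad 0<\Ga^0<L_1\sqrt{3/5},\qquad \Ga^0/L_1\notin\EE .
\]
For every order $k\ge1$ and all large enough $L_2$, the Poincar\'e maps
$\PP_{\ga_0}$, $\ga_0\in\TT$, of the secular system of order $k$ have a
horseshoe. The lower bound on $L_2$ may depend on $k$, and is locally
uniform in $(L_1,\Ga^0)$.
\end{theorem}

The excluded parameters $(L_1,\Ga^0)$ lie on at most one line, the same for
all orders. In any compact set of parameters the others have full measure,
as stated in~\cite{FG}.

\section{Proof of Proposition~\ref{prop:Melnikov}}
\label{sec:Melnikov}

Let $Y$ be a polynomial in the components of $\ve$ and $\vj$ such that
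$\pa_\ga Y=imY$. By~\eqref{eq:onsep}, on the separatrix $Y=y\,e^{im\phi}$,
where $y$ is a polynomial in $e_1$ and $p$. Formula~\eqref{eq:BK} gives
\begin{equation}\label{eq:MY}
\MM[Y]=e^{im\phi_0}\int_\RR y'\,e^{im\om\tau}\,d\tau .
\end{equation}
For a given $m$, write $y\equiv\tilde y$ if $y$ and $\tilde y$ give the same
value to this integral. Since $y'$ decays exponentially, we may integrate
by parts, and we get the two rules
\begin{equation}\label{eq:rules}
1\equiv0,\qquad y'\equiv-im\om\,y .
\end{equation}
We will also use the standard Fourier transforms
\begin{equation}\label{eq:Fourier}
\int_\RR\frac{b\,e^{i\om\tau}}{\cosh b\tau}\,d\tau
=\frac{\pi}{\cosh(\pi\om/2b)},\qquad
\int_\RR\frac{b^2e^{2i\om\tau}}{\cosh^2b\tau}\,d\tau
=\frac{2\pi\om}{\sinh(\pi\om/b)} .
\end{equation}

\subsection{Distinct inner masses}

By~\eqref{eq:H}, $H$ already has the form~\eqref{eq:form}, with $r=2$ and
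$B_0=\kappa\Re Y_3$, $\kappa\ne0$. Here $m=1$, and~\eqref{eq:onsep} gives
\[
Y_3=\sqrt{\tfrac35}\,
\big[(1+10\om^2)e_1+6e_1^3+20i\om\,pe_1\big]\,e^{i\phi}.
\]
By~\eqref{eq:ode} and~\eqref{eq:rules},
\[
pe_1=-e_1'\equiv i\om e_1,\qquad
2e_1^3=b^2e_1-e_1''\equiv(b^2+\om^2)e_1=(1-9\om^2)e_1 .
\]
So the square bracket is $\equiv(4-37\om^2)e_1$, and
\[
\MM[\Re Y_3]=\sqrt{\tfrac35}\;
\frac{\pi\om\,(4-37\om^2)}{\cosh(\pi\om/2b)}\,\sin\phi_0 .
\]
Since $0<\om^2<1/10$, the coefficient of $\sin\phi_0$ is positive, and
$\phi_0=0$ is a simple zero.\footnote{No novelty is claimed for the value of
this integral. To our knowledge its closed form, with the factor
$6(4-37\om^2)=24-37c^2$, goes back to~\cite{CFG}.} This proves the
proposition, and the theorem, when $m_0\ne m_1$.

\subsection{Equal inner masses}
\label{sec:equal}

Now $s_3=0$, and we expand $F_\secu$ up to order $\eps^{10}$. According to
the appendix, up to a term independent of $\ga$,
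\begin{equation}\label{eq:F4}
\av{F_4}=-\frac{45\,a_1^4e_2^2}{512\,a_2^5(1-e_2^2)^{7/2}}\,\Re Y_4,
\end{equation}
where
\[
Y_4=7(1-4e_1^2+21e_z^2-3j_z^2)E^2-(1-8e_1^2+21e_z^2-7j_z^2)J^2
-56e_zj_zEJ .
\]
The second step of averaging also contributes, through the singly averaged
quadrupole
\begin{equation}\label{eq:Q}
Q=-\frac{\mu_1m_2}{2\pi}\int_\TT F_2\,d\ell_1
=-\frac{\mu_1m_2a_1^2}{8r_2^3}\big(U+3\Re(Ve^{-2iv})\big),
\qquad V=5E^2-J^2,
\end{equation}
where $v$ is the outer true anomaly. This contribution begins with Brown's
term, of order $\eps^9$, whose dependence on $\ga$ is known to be removable
by a change of coordinates~\cite{Tremaine}. The next lemma goes one order
further. Only the shape of the result will matter.

\begin{lemma}\label{lm:equal}
If $m_0=m_1$, a symplectic change of coordinates $\mathrm{id}+O(\eps^3)$
puts $H$ in the form~\eqref{eq:form}, with $r=4$ and
\[
B_0=\kappa'\Re\big(Y_4+\alpha\,UV+\alpha'V^2\big),\qquad
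\kappa'\in\RR\setminus\{0\}.
\]
The constants $\alpha,\alpha'$ vanish for $k=1$. For $k\ge2$ they depend
only on the masses and on $\delta$.
\end{lemma}

\begin{proof}
For $k=1$ we have $F_\secu=\av{F_\per}$, and~\eqref{eq:F4} suffices. Let
$k\ge2$. The first generating function is $\chi=W+O(\eps^5)$, where
$\nu_2\pa_{\ell_2}W=Q-\av Q$ and $\av W=0$. The first step leaves the
remainder $\frac12\{F_\per+\av{F_\per},\chi\}+O(\eps^{12})$. As $W$ does not
depend on $\ell_1$ and has zero average, it follows that
\begin{equation}\label{eq:second}
F_\secu=\av{F_\per}+\tfrac12\av{\{Q,W\}}+O(\eps^{11}).
\end{equation}

Say that a function is \emph{outer of order $n$} if it is $\eps^n$ times an
analytic function of $\ell_2$, $L_1$, $\eps$ and
$G_2/L_2=\delta-\eps\Ga$. Both $\pa_{L_2}$ and $\pa_\Ga$ raise this order by
one. By~\eqref{eq:Q},
\[
Q=f_0U+f_1V+\bar f_1\bar V,\qquad W=w_0U+w_1V+\bar w_1\bar V,\qquad
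\av Q=\av{f_0}U,
\]
with $f_j$ outer of order $6$ and $w_j$ outer of order $3$. At fixed $C$,
the functions $U$ and $V$ do not depend on $\ell_1,\ell_2,L_2$. So
$\{U,f\}=0$ and $\{V,f\}=2iV\pa_\Ga f$ for every outer function $f$. If
$f,w$ are outer of orders $6$ and $3$, and if $T,T'$ are among $U,V,\bar V$,
the Leibniz rule thus gives
\begin{equation}\label{eq:Leibniz}
\{fT,wT'\}=fw\,\{T,T'\}+\beta\,TT',\qquad\beta\text{ outer of order }10.
\end{equation}
Averaging acts only on the coefficients $fw$ and $\beta$. The pairs $(U,U)$
and $(V,\bar V)$ give terms independent of $\ga$, and $\{V,V\}=0$. Hence, up
to terms independent of $\ga$,
\[
\tfrac12\av{\{Q,W\}}=\Re\big(\beta_1\{U,V\}+\beta_2UV+\beta_3V^2\big),
\]
where $\beta_1,\beta_2,\beta_3$ are outer of orders $9,10,10$ and do not
depend on $\ell_2$.

Let $S=\Re(\beta_1V)/\av{f_0}$, which is $O(\eps^3)$ by~\eqref{eq:F23}.
Composing $F_\secu$ with the time-one map of $-S$ adds
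$-\{\av Q,S\}+O(\eps^{11})$ to it. By~\eqref{eq:Leibniz} again, this cancels
the term in $\beta_1$ and changes $\beta_2$ by an outer function of order
$10$.\footnote{If the normalization $\av\chi=0$ is dropped
from~\eqref{eq:homological}, a term $\{\av Q,\av\chi\}$ appears
in~\eqref{eq:second}. Adding $\av\chi$ to $S$ removes it, so the result does
not depend on this convention.} Finally, at $\eps=0$ the functions
$\eps^{-10}\beta_2$ and $\eps^{-10}\beta_3$ do not depend on $\Ga$. Together
with~\eqref{eq:F4}, this is the claim.
\end{proof}

We now apply~\eqref{eq:rules} with $m=2$. Taking successively $y=p$,
$e_1^2$ and $pe_1^2$, whose derivatives are $e_1^2$, $-2pe_1^2$ and
$3e_1^4-2b^2e_1^2$, we get
\[
2i\om p\equiv-e_1^2,\qquad pe_1^2\equiv i\om e_1^2,\qquad
e_1^4\equiv\tfrac23(1-9\om^2)e_1^2 .
\]
Let $\rho=2\om+ip$, so that $\rho^2=4\om^2-b^2+e_1^2+4i\om p$. Then
\[
\rho^2\equiv-e_1^2,\qquad e_1^2\rho\equiv\om e_1^2,\qquad
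e_1^2\rho^2\equiv(4\om^2-\tfrac13)e_1^2 .
\]
On the separatrix $U=3H_0-1=3c^2-1$, and~\eqref{eq:onsep} yields
\begin{align*}
UVe^{-2i\phi}&=(3c^2-1)(3e_1^2-\rho^2)\equiv4(3c^2-1)\,e_1^2,\\
Y_4e^{-2i\phi}&=\tfrac{21}5(1-18\om^2)e_1^2+\tfrac{462}{25}e_1^4
-(1-42\om^2)\rho^2-\tfrac25e_1^2\rho^2+\tfrac{336}5\om e_1^2\rho\\
&\equiv\tfrac4{75}(331-3054\om^2)\,e_1^2=\tfrac4{75}(331-509c^2)\,e_1^2 .
\end{align*}
The term $V^2$ has $m=4$. Therefore, by~\eqref{eq:MY}--\eqref{eq:Fourier},
\[
\MM[B_0]=\Re\big(N_2\,e^{2i\phi_0}+N_4\,e^{4i\phi_0}\big),
\]
where $N_2$ is a nonzero multiple of
\[
331-509c^2+75\alpha\,(3c^2-1).
\]
This expression is affine in $c^2$. Whatever the value of $\alpha$, it does
not vanish at $c^2=1/3$. So it has at most one zero in $]0,\sqrt{3/5}[$, and
it has none if $\alpha=0$. Let $\EE$ be its set of zeros in this interval,
for the value of $\alpha$ common to all orders $k\ge2$.

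If $c\notin\EE$, then $\MM[B_0]$ is a nonzero trigonometric polynomial of
degree at most $2$ in the angle $2\phi_0$, with zero mean. It changes sign,
so over one period it has at least two zeros of odd multiplicity. Since the
multiplicities add up to at most $4$, one of these zeros is simple. This
completes the proof of Proposition~\ref{prop:Melnikov}.\qed

\appendix
\section{The averaged multipoles}

We derive~\eqref{eq:F23}, \eqref{eq:F4} and~\eqref{eq:Q} together. Write
$q_1/a_1=(x,y,z)$ and $X=x+iy$, so that $r_1\cos\zeta=a_1\Re(Xe^{-iv})$. The
function $(r_1/a_1)^nP_n(\cos\zeta)$ contains the harmonics of $v$ of orders
$m=n,n-2,\dots$ The harmonic $m=0$ does not depend on $\ga$. Expanding
$P_2$, $P_3$ and $P_4$, one finds that the harmonics we need are
$\Re(c_{nm}\Pi_{nm}e^{-imv})$, with $c_{nm}$ and $\Pi_{nm}$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
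(n,m)&c_{nm}&\Pi_{nm}&d_{nm}&\ell_1\text{-average of }\Pi_{nm}\\\hline
(2,0)&-\frac14&2z^2-|X|^2&\frac12&-\frac12U\\
(2,2)&\frac34&X^2&\frac14&\frac12V\\
(3,1)&-\frac38&X(4z^2-|X|^2)&\frac38&-\frac58Y_3\\
(4,2)&-\frac5{16}&X^2(6z^2-|X|^2)&\frac14&\frac38Y_4
\end{array}
\]
By the law of areas,
\[
\av{r_2^{-n-1}e^{-imv}}=\frac{1}{a_2^{n+1}(1-e_2^2)^{n-1/2}}\;
\frac1{2\pi}\int_\TT(1+e_2\cos v)^{n-1}\cos mv\,dv .
\]
The last mean value is $0$ for $m=n$. It is $1$, $e_2$ and $\frac34e_2^2$
for $(n,m)=(2,0)$, $(3,1)$ and $(4,2)$. So the three formulas follow from
the last column of the table, which we now check.

Consider the linear form $\La(x,y,z)=z+\frac12(\lambda X-\lambda^{-1}\bar
X)$. The coefficient of $\lambda^m$ in $\La^n$ is $d_{nm}\Pi_{nm}$, with
$d_{nm}$ as in the table. Put $\La_e=\La(\ve)$ and $\La_j=\La(\vj)$. In
terms of the inner eccentric anomaly $\psi$,
\[
\La(q_1/a_1)=s-\La_e,\qquad s=\La(\vu)\cos\psi+\La(\vj\times\vu)\sin\psi,
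\qquad d\ell_1=(1-e_1\cos\psi)\,d\psi .
\]
The squares of the values of $\La$ on any orthonormal basis add up to zero.
Hence $\|\vj\|^2\La(\vu)^2+\La(\vj\times\vu)^2+\La_j^2=0$, that is,
\[
D:=\La(\vu)^2+\La(\vj\times\vu)^2=\La_e^2-\La_j^2 .
\]
The $\psi$-averages of $s^2$, $s^4$, $s\,e_1\cos\psi$ and $s^3e_1\cos\psi$
are $\frac12D$, $\frac38D^2$, $\frac12\La_e$ and $\frac38D\La_e$. Terms of
odd degree in $(\cos\psi,\sin\psi)$ average to zero. By the binomial
formula, the $\ell_1$-averages of $\La(q_1/a_1)^n$ for $n=2,3,4$ are
\[
\tfrac12(5\La_e^2-\La_j^2),\qquad
-\tfrac58(7\La_e^3-3\La_e\La_j^2),\qquad
\tfrac38(21\La_e^4-14\La_e^2\La_j^2+\La_j^4).
\]
It remains to extract the coefficient $[\lambda^m]$ of $\lambda^m$. For the
pure powers it is $d_{nm}\Pi_{nm}(\ve)$ or $d_{nm}\Pi_{nm}(\vj)$. For the
mixed terms, using $E\bar J+\bar EJ=-2e_zj_z$ in the first one,
\begin{align*}
[\lambda]\,\La_e\La_j^2&=\tfrac18E(4j_z^2-|J|^2)+\tfrac54e_zj_zJ,\\
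[\lambda^2]\,\La_e^2\La_j^2&=\tfrac18E^2(2j_z^2-|J|^2)
+\tfrac18J^2(2e_z^2-|E|^2)+e_zj_zEJ .
\end{align*}
Substituting $|E|^2=e_1^2-e_z^2$ and $|J|^2=1-e_1^2-j_z^2$ gives the last
column of the table.

\begin{thebibliography}{KDM11}

\bibitem[CFG24]{CFG} A.~Clarke, J.~F\'ejoz and M.~Guardia. Why are inner
planets not inclined? \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 140,
2024. arXiv:2210.11311.

\bibitem[FG16]{FG} J.~F\'ejoz and M.~Guardia. Secular instability in the
three-body problem. \emph{Arch. Ration. Mech. Anal.} 221:335--362, 2016.
Preprint version: Secular instability in the spatial three-body problem,
arXiv:1505.05389.

\bibitem[GH83]{GH} J.~Guckenheimer and P.~Holmes. \emph{Nonlinear
Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}.
Springer, 1983.

\bibitem[HM82]{HM} P.~Holmes and J.~Marsden. Horseshoes in perturbations of
Hamiltonian systems with two degrees of freedom. \emph{Comm. Math. Phys.}
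82:523--544, 1982.

\bibitem[KDM11]{KDM} B.~Katz, S.~Dong and R.~Malhotra. Long-term cycling of
Kozai--Lidov cycles: extreme eccentricities and inclinations excited by a
distant eccentric perturber. \emph{Phys. Rev. Lett.} 107:181101, 2011.
arXiv:1106.3340.

\bibitem[Koz62]{Kozai} Y.~Kozai. Secular perturbations of asteroids with
high inclination and eccentricity. \emph{Astron. J.} 67:591--598, 1962.

\bibitem[Lid62]{Lidov} M.~L. Lidov. The evolution of orbits of artificial
satellites of planets under the action of gravitational perturbations of
external bodies. \emph{Planet. Space Sci.} 9:719--759, 1962.

\bibitem[Lub21]{Lubow} S.~H. Lubow. An analytic solution to the
Kozai--Lidov evolution equations. arXiv:2107.09732, 2021.

\bibitem[Mar26]{Martinusi} V.~Martinusi. Separability defects in artificial
satellite theory: intermediaries, zonal harmonics and secular separatrices.
arXiv:2611.18083, 2026.

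\bibitem[Rob96]{Robinson} C.~Robinson. Melnikov method for autonomous
Hamiltonians. \emph{Contemp. Math.} 198, 1996.

\bibitem[Tre23]{Tremaine} S.~Tremaine. The Hamiltonian for von
Zeipel--Lidov--Kozai oscillations. arXiv:2304.01257, 2023.

\end{thebibliography}

\end{document}
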